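\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vt}{\vartheta}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Approximation on arbitrary sets of sizes]{Independent Process Approximations on Arbitrary Sets of Component Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The component counts of a random assembly, multiset or selection of weight $n$ behave like independent variables conditioned on a weighted sum. Arratia and Tavar\'e reduced the total variation distance $d_n(B)$ between the conditioned and unconditioned processes, observed on a set $B$ of sizes, to a one-dimensional distance. They conjectured that $d_n(B)=O(\sigma_B/\sigma_n)$ uniformly in $B$.

We estimate $d_n(B)$ for arbitrary $B$. If the normalized component weights are bounded, and at least $a$, then $d_n(B)=O((|B|/n)^{\min(a,1)})$, and the exponent is optimal. In the logarithmic class with parameter $\kappa$, the conjecture always holds for $\kappa>1$, always fails for $\kappa<1/2$, and can fail for every intermediate $\kappa$; we give necessary and sufficient conditions. We also prove the conjecture for a class of structures with a normal limit. The exact order of $d_n(B)$ is found, for every $B$, for all logarithmic structures with $\kappa>1$, the Ewens sampling formula with $\kappa\ne1$, random mappings, partitions of an integer, and partitions of a set.
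\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A permutation splits into cycles, a polynomial into irreducible factors, and a partition into parts. For an object of weight $n$, drawn uniformly from $p(n)$ possibilities, let $C_i\equiv C_i(n)$ count its components of size $i$. We work with the three families studied by Arratia and Tavar\'e (1994), cited below as AT: assemblies, multisets and selections. Each structure is specified by the numbers $m_i$ of possible components of size $i$. Given $x>0$, put
\[
\begin{array}{lll}
u_i=m_ix^i/i!, & q(n)=p(n)x^n/n! & \text{for assemblies},\\
u_i=m_ix^i, & q(n)=p(n)x^n & \text{for multisets and selections},
\end{array}
\]
and $\theta_i=iu_i$. Let the $Z_i$ be independent, with probability generating functions proportional, in the three cases, to
\[
\exp(u_iz),\qquad (1-x^iz)^{-m_i},\qquad (1+x^iz)^{m_i}.
\]
Then $(C_1,\dots,C_n)$ has the law of $(Z_1,\dots,Z_n)$ given that $T_n\equiv\sum_{i\le n}iZ_i$ equals $n$. For assemblies we allow real $m_i\ge0$. This includes the Ewens sampling formula, for which $\theta_i\equiv\kappa$.

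For $B\subset[n]$, let $d_n(B)$ be the total variation distance between $(C_i)_{i\in B}$ and $(Z_i)_{i\in B}$. Write $R\equiv R_B=\sum_{i\in B}iZ_i$ and $S=T_n-R$. Theorem 3 of AT states that
\begin{equation}\label{AT}
d_n(B)=\tfrac12\,\E|\Lambda(R)-1|,\qquad \Lambda(r)=\frac{\BP(S=n-r)}{\BP(T_n=n)}.
\end{equation}
The size of the right side is not apparent, because the law of $S$ changes with $B$. With $\sigma_B^2=\operatorname{var}R$ and $\sigma_n^2=\operatorname{var}T_n$, Section 4.2 of AT proposes that, for a suitable $x$,
\begin{equation}\label{U}
\limsup_{n\to\infty}\ \sup_{B\subset[n]}\ d_n(B)\,\frac{\sigma_n}{\sigma_B}<\infty .
\end{equation}
A structure is \emph{logarithmic} if $\theta_i\to\kappa>0$ for a fixed $x$, with $x<1$ for multisets and selections. For these structures, Section 4.3 of AT predicts that, for fixed $B$,
\begin{equation}\label{A}
d_n(B)=\frac{|\kappa-1|}{2n}\,\E|R-\E R|+o(1/n).
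\end{equation}

Most subsequent work concerns $B=[b]$. Arratia, Stark and Tavar\'e (1995) and Stark (1997) obtained (\ref{A}) under analytic hypotheses on generating functions. Arratia, Barbour and Tavar\'e (2003), who allow more general $Z_i$, proved that $d_n([b])\to0$ when $b=o(n)$. They obtained the rate $O(b/n)$, and first order asymptotics, under polynomial decay conditions on $\theta_i-\kappa$ and its differences. For assemblies with $\theta_i$ merely bounded and at least $a>0$, Manstavi\v cius (2009) proved that $d_n([b])=O((b/n)^c)$ with an exponent $c<1/2$, about $0.07$ when $a=1$; see also Manstavi\v cius (2012). Barbour and Nietlispach (2011) treated weights that converge only on average.

For partitions of an integer and of a set, Pittel (1997a,b) confirmed the predictions of AT about initial and final intervals of sizes. DeSalvo and Menz (2016) gave estimates for general $B$. Their error includes a term, of order $n^{-1/4}$ for integer partitions, that does not decrease with $B$.

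Our results hold for every $B$. Theorem \ref{t1} gives the bound $(|B|/n)^{\min(a,1)}$, with the optimal exponent, for all three families. Theorem \ref{t2} shows that for a logarithmic structure with $\kappa\ne1$ the single condition
\[
q(n)/q(n-1)=1+(\kappa-1+o(1))/n
\]
implies both (\ref{A}) and
\begin{equation}\label{mass}
d_n(B)\asymp\frac1n\,\E\sum_{i\in B}i\,(C_i+Z_i).
\end{equation}
Thus the distance is comparable to the expected fraction of the weight that is observed. The condition is necessary for the expansion that underlies (\ref{A}), and it is automatic when $\kappa>1$. Theorem \ref{t3} characterizes the logarithmic structures that satisfy (\ref{U}). Theorem \ref{t4} proves (\ref{U}) in a normal regime, and Theorem \ref{t5} gives the exact order for partitions of an integer and of a set.

The results are weaker at $\kappa=1$. There we do not find the exact order, which can be superexponentially small (Arratia and Tavar\'e, 1992), and our criterion for (\ref{U}) is a reduction to intervals rather than a condition on $q$.

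\subsection{Notation}

We write $A\lesssim A'$ if $A\le KA'$ for all large $n$, where $K$ may depend on the structure but not on $n$ or $B$, and $A\asymp A'$ if this holds in both directions. For a random variable, $\xi=o_1(A)$ means $\E|\xi|=o(A)$. Sizes with $m_i=0$ are deleted from $B$, which is assumed nonempty, and $b=|B|$. We use repeatedly that $d_n(B)$ increases with $B$.

The coefficients of a power series $A$ are written $A_k$ or $[z^k]A$, and vanish for $k<0$. The seminorm $\|A\|_n=\sum_{k\le n}|A_k|$ is submultiplicative, so $\|e^A\|_n\le e^{\|A\|_n}$.

\section{A differential equation for the likelihood ratio}\label{s2}

In Sections \ref{s2}--\ref{s4}, $x$ is fixed, $x<1$ for multisets and selections, and the $\theta_i$ are bounded. For $A\subset\mathbb N$ let
\[
Q_A(z)=\prod_{i\in A}\frac{\E z^{iZ_i}}{\BP(Z_i=0)}.
\]
Its coefficients are nonnegative and increase with $A$, and $Q\equiv Q_{\mathbb N}=\sum q(m)z^m$. Put $\tau=0,1,-1$ for assemblies, multisets and selections respectively. Taking logarithms gives $Q_A=\exp(\sum_j\vt_j^Az^j/j)$, where, with $0^0=1$,
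\begin{equation}\label{vt}
\vt_j^A=\sum_{i\in A,\ i\mid j}\theta_i(\tau x^i)^{j/i-1}=\theta_j\one(j\in A)+O(\rho^j)
\end{equation}
for a fixed $\rho<1$, uniformly in $A$. With $\Theta_A=\sum_j\vt^A_jz^j$ we have $zQ_A'=\Theta_AQ_A$. This is the recursion of AT, Section 9.4; its size-biasing form is central to Arratia, Barbour and Tavar\'e (2003). We omit $A$ from the notation when $A=\mathbb N$.

Let $P_B=\E z^R=Q_B/Q_B(1)$. By (\ref{vt}),
\[
\E R=\Theta_B(1),\qquad \sum_j|\vt_j^B|\lesssim b,\qquad \log Q_B(1)=\sum_{i\in B}\frac{\theta_i}{i}+O(1).
\]
Define $f(m)\ge0$ by $\sum f(m)z^m=Q/P_B=Q_B(1)Q_{B^c}$, and introduce the random power series
\[
U=z^R/P_B,\qquad X=Q\,(U-1),\qquad F=(R-\Theta_B)\,QU .
\]
Thus $X_m=f(m-R)-q(m)$, and $\E X_m=0$.

\begin{lemma}\label{l1}
We have $\Lambda(R)-1=X_n/q(n)$, so that $\E|X_n|=2q(n)d_n(B)$. Moreover
\begin{equation}\label{ode}
zX'=F+\Theta X,\qquad \E|F_n|\le2\sum_j|\vt_j^B|\,q(n-j).
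\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from
\[
\BP(S=n-r)=\frac{[z^{n-r}]Q_{B^c}}{Q_{[n]\setminus B}(1)},\qquad \BP(T_n=n)=\frac{q(n)}{Q_{[n]}(1)}.
\]
The differential equation follows from $zU'=(R-\Theta_B)U$ and $zQ'=\Theta Q$. Finally, $QU$ has nonnegative coefficients, $\E[QU]=Q$, and $\E[RQU]=\Theta_BQ$.
\end{proof}

\section{Bounded weights}\label{s3}

Put $\Pi_n=\exp(\sum_{i\le n}\theta_i/i)$, so that $Q_{[n]}(1)\asymp\Pi_n$. For $a>0$, consider the hypothesis
\begin{equation}\tag{H$_a$}
\sum_i(a-\theta_i)^+/i<\infty .
\end{equation}
It holds if $\theta_i\ge a$ for large $i$. No convergence of $\theta_i$ is required.

\subsection{Coefficient estimates}

For assemblies with weights bounded below, the estimate for $q(n)$ in the next lemma is due to Manstavi\v cius; see Lemma 2 of Manstavi\v cius (2009).

\begin{lemma}\label{l2}
Assume \textup{(H$_a$)}. Then $\sum_{k<n}q(k)\asymp nq(n)\asymp\Pi_n$. If $0\le\alpha_j\lesssim1$ and $\alpha=\sum_{j\le n}\alpha_j$, then
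\begin{equation}\label{conc}
\sum_{j\le n}\alpha_j\,q(n-j)\lesssim\Pi_n(\alpha/n)^{a\wedge1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $Q=(1-z)^{-a}\exp(\sum(\vt_j-a)z^j/j)$. By (H$_a$), the second factor has $\|\cdot\|_n\lesssim\Pi_nn^{-a}$. The coefficients of the first are of order $(k+1)^{a-1}$. Rearrangement gives
\[
\sum_{j\le s}\alpha_j(s-j+1)^{a-1}\lesssim n^a(\alpha/n)^{a\wedge1}\qquad(s\le n),
\]
and (\ref{conc}) follows.

Next, $\sum_{k\le n}q(k)\le Q_{[n]}(1)$. For $l=\lfloor\epsilon n\rfloor$, with $\epsilon$ small and fixed, Markov's inequality gives
\[
\sum_{k<n}q(k)\ge Q_{[l]}(1)\,\BP(T_l<n)\gtrsim\Pi_n.
\]
The recursion $nq(n)=\sum\vt_jq(n-j)$ now yields $nq(n)\lesssim\Pi_n$, and also
\[
nq(n)\ge a\sum_{k<n}q(k)-\sum_j(a-\vt_j)^+q(n-j).
\]
Since $\sum_{j\le n}(a-\vt_j)^+=o(n)$, the last sum is $o(\Pi_n)$ by (\ref{conc}).
\end{proof}

In particular, $q(m)\asymp q(n)$ for $n/2\le m\le n$, and $\sum_j\rho^jq(n-j)\lesssim q(n)$.

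The smoothness we need comes from a discrete analogue of Buchstab's function.

\begin{lemma}\label{l3}
Let $G_b=\exp(a\sum_{i>b}z^i/i)$. For $1\le b\le n$ and $h\ge0$,
\[
\|(1-z^h)G_b\|_n\le K_a\,(1+h/b)\,(n/b)^{(a-1)^+}.
\]
\end{lemma}

\begin{proof}
Let $g(m)=[z^m]G_b$ and $\Delta(m)=g(m)-g(m-1)$. Then $g(m)=0$ for $1\le m\le b$, and $mg(m)=a\sum_{k<m-b}g(k)$. For $m\ge b$ we have $\sum_{k\le m}g(k)\le(m/b)^a$, so $g(m)\le am^{a-1}b^{-a}$ for all $m\ge1$. Differencing the recursion gives
\[
m\Delta(m)=ag(m-b-1)-g(m-1)=(a-1)g(m-1)-a\sum_{k=m-b}^{m-1}\Delta(k).
\]
Let $J=\sum_{b<m\le n}|\Delta(m)|$. Use the first expression for $m\le m_0\equiv\lceil2a+2\rceil b$, and the second for $m>m_0$. This gives
\[
J\le\frac{a+1}{b}\Big(\frac{m_0}{b}\Big)^a+|a-1|\sum_{m_0<m\le n}\frac{g(m-1)}{m}+\frac{ab}{m_0}\,J .
\]
The last term is at most $J/2$. The middle term vanishes if $a=1$, and otherwise is $O(b^{-1}(n/b)^{(a-1)^+})$. It remains to note that
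\[
\|(1-z^h)G_b\|_n\le2+h\|(1-z)(G_b-1)\|_n=2+hJ.\qedhere
\]
\end{proof}

\begin{lemma}\label{l4}
\textup{(a)} Under \textup{(H$_a$)}, $\E\|X\|_n\lesssim\Pi_n(b/n)^{a\wedge1}$.

\textup{(b)} Let $\tilde X=(U-1)/(1-z)$. If $\sum_{i\in B}(\theta_i-1)^+/i\lesssim1$, then $\E\|\tilde X\|_n\lesssim b$, and $\E|\tilde X_k|\lesssim b/k$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
The shape of $B$ enters only through the bound $\sum_{j\in B,\,j>b}1/j\le1$.

(a) Factor
\[
Q/P_B=Q_B(1)\,G_b\exp\Big(\sum_jc_jz^j/j\Big),\qquad c_j=\vt_j^{B^c}-a\one(j>b).
\]
Here $c_j^-\le(a-\theta_j)^++a\one(j\in B,\,j>b)+O(\rho^j)$, so $\sum c_j^-/j\lesssim1$. Consequently
\[
Q_B(1)\exp\Big(\sum_{j\le n}|c_j|/j\Big)\asymp Q_B(1)\exp\Big(\sum_{j\le n}c_j/j\Big)\asymp\Pi_n(b/n)^a .
\]
If $R'$ is an independent copy of $R$, then $X$ is the expectation over $R'$ of $(z^R-z^{R'})Q/P_B$. Apply Lemma \ref{l3} with $h=|R-R'|$, and use $\E h\lesssim b$.

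(b) Take $a=1$, and factor $V\equiv1/((1-z)P_B)$ in the same way, now with $c_j=\one(j\le b)-\vt_j^B$. Again $\sum c_j^-/j\lesssim1$, and $Q_B(1)\exp(\sum_{j\le n}c_j/j)\asymp b$. The preceding argument gives $\E\|\tilde X\|_n\lesssim b$.

For the pointwise bound, use
\[
z\tilde X'=(R-\Theta_B)z^RV+\frac{z}{1-z}\tilde X .
\]
Let $N=\exp(2\sum c_j^-z^j/j)$, so that $N(1)\lesssim1$. The coefficients of $VN$ dominate the absolute values of those of $V$. Hence the expected absolute coefficients of $(R-\Theta_B)z^RV$ are at most the coefficients of
\[
2\Big(\sum_j|\vt_j^B|z^j\Big)\frac{N}{1-z},
\]
which are $O(b)$. Thus $k\,\E|\tilde X_k|\lesssim b+\E\|\tilde X\|_n\lesssim b$.
\end{proof}

\subsection{The optimal exponent}

\begin{theorem}\label{t1}
For an assembly, multiset or selection with bounded $\theta_i$ satisfying \textup{(H$_a$)},
\[
d_n(B)\lesssim(|B|/n)^{\min(a,1)}\qquad\text{for all }B\subset[n].
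\]
\end{theorem}

\begin{proof}
By (\ref{ode}), (\ref{conc}) and Lemma \ref{l4}(a),
\[
2nq(n)\,d_n(B)=n\,\E|X_n|\lesssim\sum_j|\vt_j^B|\,q(n-j)+\E\|X\|_n\lesssim\Pi_n(b/n)^{a\wedge1}.
\]
Now use $nq(n)\asymp\Pi_n$.
\end{proof}

Section \ref{ex} shows that for no value of $a$ can the exponent be increased, even when $B=\{1\}$.

\section{The logarithmic class}\label{s4}

Throughout this section $\theta_i\to\kappa>0$. Then (H$_a$) holds for each $a<\kappa$, and $i\,\E Z_i\asymp i\operatorname{var}Z_i\asymp1$ for $i\in B$. Define
\[
W_n(B)=\frac1n\sum_{i\in B}\Big(1+\frac{q(n-i)}{q(n)}\Big).
\]
Since
\begin{equation}\label{mean}
\E\sum_{i\in B}iC_i=\E[R\Lambda(R)]=\sum_j\vt_j^B\,\frac{q(n-j)}{q(n)},
\end{equation}
$W_n(B)$ has the same order as the right side of (\ref{mass}). We use two conditions on the counting sequence:
\begin{align}
q(n)/q(n-1)&=1+O(1/n),\label{r1}\\
q(n)/q(n-1)&=1+(\kappa-1+o(1))/n.\label{r2}
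\end{align}

\subsection{The exact order of the distance}

\begin{lemma}\label{l5}
If $\max B=o(n)$, then
\begin{align*}
F_n&=q(n)(R-\E R)+o_1(bq(n)),\\
\sum_{k\le n}X_k&=-q(n)(R-\E R)+o_1(bq(n)).
\end{align*}
\end{lemma}

\begin{proof}
Let $\beta=\max B$ and $l=\lceil\beta^{1/4}n^{3/4}\rceil$. Then $b\le\beta\le l=o(n)$ and $\beta n=o(l^2)$. Put $\Phi(m)=\sum_{k\le m}f(k)$, so that $\Phi(n)\le Q_{[n]}(1)\lesssim nq(n)$. The recursion
\[
mf(m)=\sum_j\vt_j^{B^c}f(m-j)
\]
shows that $f(m)\lesssim q(n)$ for $n/2\le m\le n$. For $n-2l\le m\le n$, the terms $j\le l$ contribute $O(lq(n))$, and in the other terms $\vt_j^{B^c}=\kappa+o(1)$. Hence $mf(m)=\kappa\Phi(n)+o(nq(n))$, and so
\begin{equation}\label{flat}
f(m)=f(n)+o(q(n))\qquad\text{uniformly for }n-2l\le m\le n.
\end{equation}

We have $\E[R^2z^R]=(\Theta_B^2+z\Theta_B')P_B$. The absolute coefficients of $\Theta_B^2+z\Theta_B'$ sum to $O(b\beta)$, and those of degree above $n/4$ are exponentially small in total. Therefore, for $n-l\le m\le n$,
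\[
\E R^2\lesssim b\beta,\qquad \E[R^2f(m-R)]\lesssim b\beta\,q(n).
\]
It follows first that $q(n)=\E f(n-R)=f(n)+o(q(n))$. Since $R+b\le2R^2/l$ when $R>l$, it follows next that
\[
\E\big[(R+b)\,|f(m-R)-q(n)|\big]=o(bq(n)),
\]
uniformly for $n-l\le m\le n$. Substitute this in
\[
F_n=Rf(n-R)-\sum_j\vt_j^Bf(n-j-R).
\]
The terms $j>l$ are negligible by (\ref{vt}), and the first claim follows.

For the second, define $e(r)$ by $\Phi(n)-\Phi(n-r)=rq(n)+e(r)$. Then
\[
\sum_{k\le n}X_k=-q(n)(R-\E R)-\big(e(R)-\E e(R)\big).
\]
By (\ref{flat}), $e(r)=o(rq(n))$ for $r\le l$. Also $|e(r)|\lesssim(n+r)q(n)$ for all $r$. Finally,
\[
\E[(n+R);R>l]\le(n/l^2+1/l)\,\E R^2=o(b).\qedhere
\]
\end{proof}

\begin{theorem}\label{t2}
Consider a logarithmic assembly, multiset or selection. If $\kappa=1$, assume that at least one of $\sum(1-\theta_i)^+/i$ and $\sum(\theta_i-1)^+/i$ is finite.
\begin{enumerate}
\item[(a)] The following are equivalent: condition \eqref{r1}; $d_n(B)=O(1/n)$ for each fixed $B$; and $d_n(B)\lesssim W_n(B)$ for all $B\subset[n]$.
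\item[(b)] Condition \eqref{r2} is necessary and sufficient for the expansion
\begin{equation}\label{exp}
\Lambda(R)=1+(1-\kappa)\frac{R-\E R}{n}+o_1(b/n)
\end{equation}
to hold whenever $\max B=o(n)$. Here $\E|R-\E R|\asymp b$. Thus \eqref{r2} implies \eqref{A} for all such $B$, with error $o(b/n)$.
\item[(c)] If $\kappa\ne1$ and \eqref{r2} holds, then $d_n(B)\asymp W_n(B)$ for all $B\subset[n]$.
\item[(d)] Under \textup{(H$_1$)}, condition \eqref{r2} is automatic. In particular, if $\kappa>1$, then $d_n(B)\asymp|B|/n$ for all $B\subset[n]$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity of the ratio conditions.} This step applies to every logarithmic structure. Take $B=\{i\}$ with $i$ fixed. Evaluating $X_m=f(m-R)-q(m)$ at two values of $R$ gives
\begin{equation}\label{shift}
q(n-i)-q(n)=X_n\big|_{R=i}-X_{n-i}\big|_{R=0}.
\end{equation}
If $d_n(\{i\})=O(1/n)$, the right side is $O(q(n)/n)$. If (\ref{exp}) holds, it is $q(n)((1-\kappa)i+o(1))/n$. Subtracting these relations for two consecutive large values of $i$ gives (\ref{r1}) and (\ref{r2}) respectively. Also $W_n(B)=O(1/n)$ for fixed $B$.

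By Lemma \ref{l5}, the expansion (\ref{exp}) will follow from
\begin{equation}\label{key}
nX_n=F_n+\kappa\sum_{k\le n}X_k+o_1(bq(n)).
\end{equation}
The hypotheses leave two cases.

\emph{The case \textup{(H$_1$)}.} Theorem \ref{t1} gives $d_n(B)\lesssim b/n\le W_n(B)$. Suppose that $\max B=o(n)$. By (\ref{ode}), the error in (\ref{key}) is
\[
\sum_{j\ge1}(\vt_j-\kappa)X_{n-j}-\kappa X_n.
\]
For each fixed $j\ge0$, Theorem \ref{t1} gives $\E|X_{n-j}|\lesssim bq(n)/n$. Lemma \ref{l4}(a) gives $\E\|X\|_n\lesssim bq(n)$. As $\vt_j\to\kappa$, (\ref{key}) follows. No ratio condition was used, so (\ref{r2}) holds by the first step.

\emph{The case $\sum(\theta_i-1)^+/i<\infty$.} We have $\Theta X=z(1-z)Q'\tilde X$. Thus
\[
nX_n=F_n+\sum_jD_j\tilde X_{n-j},\qquad D_j=jq(j)-(j-1)q(j-1).
\]
Splitting at $j=n/2$ and using Lemma \ref{l4}(b),
\[
\sum_jq(j)\,\E|\tilde X_{n-j}|\lesssim\frac bn\sum_{j\le n/2}q(j)+q(n)\,\E\|\tilde X\|_n\lesssim bq(n).
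\]
For each fixed $j$, $\E|\tilde X_{n-j}|\lesssim b/n=o(bq(n))$. Under (\ref{r1}), $D_j=O(q(j))$ for large $j$. So (\ref{ode}) gives
\[
n\,\E|X_n|\lesssim\sum_{i\in B}q(n-i)+bq(n),
\]
which says that $d_n(B)\lesssim W_n(B)$. Under (\ref{r2}), $D_j=(\kappa+o(1))q(j)$. Since $\sum_jq(j)\tilde X_{n-j}=\sum_{k\le n}X_k$, we obtain (\ref{key}).

\emph{Lower bounds.} Let $B'$ consist of the largest $\lceil b/2\rceil$ elements of $B$. Then $\sum_{i\in B'}1/i\le1$, so
\[
\E|R-\E R|\ge\E|R_{B'}-\E R_{B'}|\ge\BP(R_{B'}=0)\,\E R_{B'}\gtrsim b .
\]
The reverse bound is immediate. This completes (a) and (b).

Now assume (\ref{r2}) and $\kappa\neq1$. By (b), there is an $\epsilon\in(0,1/2]$ such that $d_n(B)\gtrsim b/n\asymp W_n(B)$ whenever $\max B\le\epsilon n$. As $W_n$ is additive and $d_n$ is monotone, it remains to treat $B\subset(\epsilon n,n]$.

If $\kappa>1$, (\ref{r2}) shows that $W_n(B)\asymp b/n$ for all $B$, and that $q(n-i)\le(1-c)q(n)$ for $i>\epsilon n$, with $c>0$ fixed. After discarding all but a small fixed proportion of $B$, rounded up, we have $Q_B(1)\le1+c$. Then $f(n-i)\le Q_B(1)q(n-i)\le(1-c^2)q(n)$. The event that $Z_i=1$ and the other coordinates in $B$ vanish has probability $u_i/Q_B(1)\asymp1/n$, and on it $\Lambda\le1-c^2$. Summing over $i\in B$ gives $d_n(B)\gtrsim b/n$.

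If $\kappa<1$, (\ref{r2}) shows that each $i\in(\epsilon n,n]$ satisfies either $q(n-i)=0$ or $q(n-i)\ge(1+c)q(n)$. There are $O(1)$ sizes of the first kind. For these $C_i=0$, so $d_n(\{i\})\gtrsim1/n=W_n(\{i\})$. If $B$ consists of sizes of the second kind, the test function $\min(R,n)/n$ and (\ref{mean}) give
\[
n\,d_n(B)\ge\E[R\Lambda(R)]-\E R=\sum_{i\in B}\theta_i\Big(\frac{q(n-i)}{q(n)}-1\Big)+o(1)\gtrsim nW_n(B).
\]
Here we used $\vt_j^B=0$ for $j\le\epsilon n$. This proves (c) and (d).
\end{proof}

\subsection{The uniform conjecture}

\begin{theorem}\label{t3}
For a logarithmic assembly, multiset or selection:
\begin{enumerate}
\item[(a)] If $\kappa>1$, or more generally under \textup{(H$_1$)}, then \eqref{U} holds.
\item[(b)] If $\kappa<1$, then \eqref{U} holds if and only if \eqref{r1} holds and
\begin{equation}\label{half}
\inf_{k\le n}\ \sum_{k<i\le n}\frac{\theta_i-1/2}{i}>-\infty ,
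\end{equation}
the infimum being over both $k$ and $n$. In particular, \eqref{U} is equivalent to \eqref{r1} for $1/2<\kappa<1$, and is false for $\kappa<1/2$.
\item[(c)] If $\kappa=1$, then \eqref{U} holds if and only if $d_n([b])\lesssim b/n$ for $1\le b\le n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\sigma_n\asymp n$ and $\sigma_B^2\asymp\sum_{i\in B}i\ge b^2/2$. So (a) follows from Theorem \ref{t1}.

(b) Condition (\ref{half}) says that $\Pi_k/\Pi_n\lesssim(k/n)^{1/2}$. It implies $q(j)\lesssim\Pi_n((j+1)n)^{-1/2}$ for $0\le j\le n$. If $B$ has $k$ elements above $n/2$, then
\begin{equation}\label{Wsigma}
W_n(B)\lesssim b/n+(k/n)^{1/2}\lesssim\sigma_B/\sigma_n .
\end{equation}
Sufficiency now follows from Theorem \ref{t2}(a).

Conversely, (\ref{U}) for fixed $B$ gives (\ref{r1}). For $B=(n-k,n]$ with $k\le n/2$, the probability of a component with size in $B$ is
\[
\sum_{i\in B}u_i\,\frac{q(n-i)}{q(n)}\asymp\frac{\Pi_k}{\Pi_n}.
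\]
On the other hand, $\BP(R\ne0)\lesssim k/n$ and $\sigma_B/\sigma_n\asymp(k/n)^{1/2}$. So (\ref{U}) forces (\ref{half}).

(c) Necessity is clear. Assume the bound for intervals. It implies (\ref{r1}), by (\ref{shift}). Let $s=\lceil(\sum_{i\in B}i)^{1/2}\rceil\asymp\sigma_B$; we may suppose that $s\le n/2$. Put $B_1=B\cap[s]$ and $B_2=B\setminus B_1$, so that $\sum_{i\in B_2}1/i\le1$. With superscripts indicating the set,
\[
X^B=X^{B_1}U^{B_2}+X^{B_2},
\]
and the two factors in the product are independent.

Lemma \ref{l4}(b) applies to $B_2$. The second case in the proof of Theorem \ref{t2}, together with (\ref{Wsigma}), therefore gives $\E|X_n^{B_2}|\lesssim q(n)s/n$. Next,
\[
\E|U_k^{B_2}|\le h_k\equiv[z^k]\exp\Big(2\sum_j|\vt_j^{B_2}|z^j/j\Big).
\]
Here $\sum h_k\lesssim1$, and logarithmic differentiation gives $kh_k\lesssim1$ and $\sum k^2h_k\lesssim s^2$. In the sum $\sum_kh_k\,\E|X^{B_1}_{n-k}|$, the terms $k\le n/2$ contribute $O(q(n)s/n)$ by hypothesis. The others contribute at most $2\sum_{k>n/2}h_kq(n-k)$. This is $O(q(n)s/n)$ by (\ref{conc}), with $a=1/2$, $\alpha_k=nh_k\one(k>n/2)$ and $\alpha\lesssim s^2/n$.
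\end{proof}

\subsection{Examples}\label{ex}

\subsubsection{The Ewens sampling formula}
Here $q(n)/q(n-1)=1+(\kappa-1)/n$. For every $B\subset[n]$,
\[
d_n(B)\asymp\frac{|B|}{n}\quad(\kappa>1),\qquad
d_n(B)\asymp n^{-\kappa}\sum_{i\in B}(n+1-i)^{\kappa-1}\quad(\kappa<1).
\]
The conjecture (\ref{U}) holds exactly when $\kappa\ge1/2$. Taking $\kappa=a+1$ shows that Theorem \ref{t1} is sharp for $a\ge1$.

\subsubsection{Mappings and polynomials}
For mappings, $x=1/e$ and $q(n)=n^ne^{-n}/n!$, so (\ref{r2}) holds with $\kappa=1/2$. Hence
\[
d_n(B)\asymp\sum_{i\in B}\big(n(n+1-i)\big)^{-1/2}.
\]
Also $\theta_i=\BP(\mathrm{Po}(i)<i)=1/2+O(i^{-1/2})$. So (\ref{half}) holds, and mappings satisfy (\ref{U}), at the critical value of $\kappa$. Permutations, polynomials over a finite field and square-free polynomials satisfy (H$_1$), and hence (\ref{U}).

\subsubsection{Irregular assemblies with $\kappa<1$}
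Take $x=1$ and $m_i=\lceil\kappa(i-1)!\rceil$, and let $0<\eta_k\le1$. At $n=2^k$, we may add $\lceil\eta_k(n-1)!\rceil$ to $m_n$. Doing so raises $q(n)$ by at least $\eta_k/n$ and leaves $q(n-1)$ unchanged. Deciding successively for $k=1,2,\dots$ whether to make the addition, we can ensure that $|q(n)-q(n-1)|\ge\eta_k/(2n)$. Lemma \ref{l2} gives $q(n)\asymp n^{\kappa-1}$, so by (\ref{shift})
\[
d_n(\{1\})+d_{n-1}(\{1\})\gtrsim\eta_k\,n^{-\kappa},\qquad n=2^k.
\]
With $\eta_k=1$, this shows that Theorem \ref{t1} is sharp for $a=\kappa<1$. With $\eta_k=1/k$, the assembly is logarithmic and violates both (\ref{U}) and (\ref{A}).

\subsubsection{An irregular assembly with $\kappa=1$}
Take $x=1$ and $\theta_j=1+(-1)^j\epsilon_j$, where $\epsilon_j$ is $\frac12(\log(j+2))^{-1/3}$ rounded down to a multiple of $1/(j-1)!$. The $m_j$ are positive integers, and $q(n)\asymp1$. Since $(1-z)Q=\exp(\sum\epsilon_j(-z)^j/j)$,
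\[
|q(n)-q(n-1)|\ge\frac12\sum_{0<k<n}\frac{\epsilon_k\epsilon_{n-k}}{k(n-k)}\gtrsim\frac{(\log n)^{1/3}}{n}.
\]
Thus $n\,d_n(\{1\})$ is unbounded, and (\ref{U}) and (\ref{A}) fail again.

\section{Structures with a normal limit}\label{s5}

We now let $x$ vary with $n$. Write $\sigma=\sigma_n$, $\mu=\E T_n$ and $v_i=\operatorname{var}Z_i$. Let $\gamma$ be the third cumulant of $T_n$, and $\langle t\rangle$ the distance from $t$ to the nearest integer. Assume that there are $L=L(n)\ge1$, $\eta=\eta(n)\in(0,1]$ and a constant $\epsilon\in(0,1]$ with the following properties.
\begin{enumerate}
\item[(G1)] $|\mu-n|\lesssim\sigma$ and $\sum_{i\le n}i^4v_i\lesssim L^2\sigma^2$. For multisets and selections, $x\le e^{-1/L}$.
\item[(G2)] $\sigma\to\infty$ and $\eta\sigma/(L\sqrt{\log\sigma})\to\infty$. For each $t\in[1/(4L),1/2]$, the sizes $i\in[L,2L]$ with $\langle it\rangle\ge\eta$ contribute at least $\epsilon\sigma^2$ to $\sum_{i\le n}i^2v_i$.
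\end{enumerate}
Put $Y=R-\E R$, $M=|\mu-n|+L$ and $\delta=n-\mu+\gamma/(2\sigma^2)$, and define
\[
\omega(y)=\min\Big(1,\frac{y^2+M|y|}{\sigma^2}\Big),\qquad g(y)=\exp\Big(\frac{2\delta y-y^2}{2\sigma^2}\Big).
\]

\subsection{A uniform estimate}

The use of Edgeworth expansions for conditioned sums is classical; see Diaconis and Freedman (1988). We expand the derivatives of the density as well, which makes the error shrink with $B$.

\begin{theorem}\label{t4}
Under \textup{(G1)} and \textup{(G2)}, for all $B\subset[n]$,
\[
d_n(B)\lesssim\E\,\omega(Y)\lesssim\sigma_B/\sigma,
\]
so \eqref{U} holds. If $\sigma_B=o(\sigma)$, then
\begin{equation}\label{gauss}
d_n(B)=\tfrac12\,\E|g(Y)-\E g(Y)|+o(\E\,\omega(Y)).
\end{equation}
\end{theorem}

\begin{proof}
Let $\lambda=L/\sigma$, so that $1/\sigma\le\lambda\to0$. For $|t|\le1/L$ and $k=3,4$,
\begin{equation}\label{cum}
\Big|\frac{d^k}{dt^k}\log\E e^{\ii tjZ_j}\Big|\lesssim j^2v_j(j+L)^{k-2}.
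\end{equation}
This is immediate in the Poisson case. Otherwise the left side is $O(m_jj^kx^j|1\mp x^je^{\ii tj}|^{-k})$. The modulus here is at least $1-x^j\gtrsim j/(j+L)$ for multisets, and is bounded below for selections.

By (G1) and the Cauchy--Schwarz inequality, the third cumulant of $R$ is $O(L\sigma\sigma_B)$, and its fourth cumulant is $O(L^2\sigma^2)$. If $\sigma_B^2>\epsilon\sigma^2/2$, the Paley--Zygmund inequality gives $\E\,\omega(Y)\gtrsim1$, and the first bound is trivial. The second bound always holds, as $M\lesssim\sigma$. So assume that $\sigma_B^2\le\epsilon\sigma^2/2$.

Let $\phi(t)=\E e^{\ii t(S-\E S)}$ and $s^2=\operatorname{var}S$, and let $\gamma_S$ be the third cumulant of $S$. In all three families,
\[
|\E e^{2\pi\ii tZ_j}|\le\exp(-cv_j\langle t\rangle^2)\qquad(L\le j\le2L).
\]
Removing $B$ takes at most $\epsilon\sigma^2/2$ from the variance of the sizes in (G2). Hence $|\phi(t)|\le e^{-c\sigma^2t^2}$ for $|t|\le\pi/(2L)$, and $|\phi(t)|=O(\sigma^{-10})$ for $\pi/(2L)\le|t|\le\pi$. For $|t|L$ at most a small constant, (\ref{cum}) gives, with $u=\sigma t$,
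\[
\phi(t)=e^{-s^2t^2/2}(1-\ii\gamma_St^3/6)+O\big(\lambda^2(u^4+u^6)e^{-u^2/8}\big).
\]

For real $y$ define
\[
\psi(y)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\ii t(n-\mu-y)}\phi(t)\,dt ,
\]
so that $\Lambda(R)=\psi(Y)/\BP(T_n=n)$. Let $\varphi$ be the standard normal density, and $\zeta=(n-\mu-y)/s$. The estimates for $\phi$ show that, for $k=0,1,2$ and uniformly in $y$,
\begin{equation}\label{edge}
\psi^{(k)}(y)=\frac{d^k}{dy^k}\Big[\frac{\varphi(\zeta)}{s}\Big(1+\frac{\gamma_S}{6s^3}(\zeta^3-3\zeta)\Big)\Big]+O\Big(\frac{\lambda^2}{\sigma^{k+1}}\Big).
\end{equation}
The same formula with $B$ empty gives $\BP(T_n=n)\sim\varphi((n-\mu)/\sigma)/\sigma\asymp1/\sigma$.

Put $h=\psi/\BP(T_n=n)$. Since $\gamma_S/s^3=O(\lambda)$, (\ref{edge}) yields
\[
|h|\lesssim1,\qquad |h'(0)|\lesssim M/\sigma^2,\qquad |h''|\lesssim1/\sigma^2 .
\]
Therefore $|h(y)-h(0)|\lesssim\omega(y)$. As $\E h(Y)=1$, (\ref{AT}) gives
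\[
d_n(B)=\tfrac12\,\E|h(Y)-\E h(Y)|\le\E|h(Y)-h(0)|\lesssim\E\,\omega(Y).
\]

If $\sigma_B=o(\sigma)$, then $s\sim\sigma$ and $\gamma_S=\gamma+o(L\sigma^2)$. Now (\ref{edge}) gives $h-g=o(1)$ and $(h-g)''=o(\sigma^{-2})$ uniformly. At $y=0$ it gives
\[
h'(0)=\frac{1+o(1)}{s}\Big(\zeta+\frac{\gamma_S}{6s^3}(\zeta^4-6\zeta^2+3)\Big)+O\Big(\frac{\lambda^2}{\sigma}\Big)=\frac{\delta+o(M)}{\sigma^2}.
\]
Since $g'(0)=\delta/\sigma^2$, we have $(h-g)(y)-(h-g)(0)=o(\omega(y))$ uniformly. This proves (\ref{gauss}).
\end{proof}

\subsection{Examples}

\subsubsection{Polynomially growing weights}
Let $r>0$. Suppose that $m_i/i!\asymp i^{r-1}y^i$ for an assembly, or that $m_i\asymp i^{r-1}y^i$ with $y\ge1$ for a multiset or selection. Take $x=e^{-1/L}/y$, with $L$ chosen so that $\mu=n+O(L)$. Then
\[
L^{r+1}\asymp n,\qquad \sigma^2\asymp L^{r+2},\qquad \sum_{i\le n}i^4v_i\asymp L^{r+4},
\]
and each $i\in[L,2L]$ has $i^2v_i\asymp\sigma^2/L$. Thus (G1) holds.

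We check (G2) with $\eta=1/128$, using only odd sizes. If $\langle2t\rangle<1/(8L)$, then $t$ is within $1/(16L)$ of $1/2$, and $\langle it\rangle\ge3/8$ for all odd $i\le2L$. Otherwise $k=\lceil1/(64\langle2t\rangle)\rceil$ satisfies $k\le L/8+1$ and $\langle2kt\rangle\ge1/64$. Then for each $i$, one of $\langle it\rangle$ and $\langle(i+2k)t\rangle$ is at least $\eta$.

So (\ref{U}) holds for these structures. In particular it holds for partitions of an integer and for partitions into distinct parts, with the values of $x$ chosen in AT. The same verification covers distinct odd parts.

For unrestricted partitions, $L=\sqrt{6n}/\pi$. Euler--Maclaurin summation gives $\mu=n-L/2+O(1)$, $\sigma^2\sim2nL$ and $\gamma\sim6nL^2$. Hence $\delta\sim2L$.

\subsubsection{Partitions of a set}
Take $xe^x=n$ and $L=x$. Then $v_i=x^i/i!$, and
\[
\mu=n+o(1),\quad \sigma^2\sim nx,\quad \gamma\sim nx^2,\quad \sum_{i\le n} i^4v_i\sim nx^3,\quad \delta\sim x/2.
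\]
Each $i\in[x,x+\sqrt x]$ has $i^2v_i\asymp\sigma^2/\sqrt x$. Of two consecutive integers, one has $\langle it\rangle\ge t/2$. So (G2) holds with $\eta=1/(8L)$, and (\ref{U}) follows.

\subsection{The exact order for partitions}

\begin{theorem}\label{t5}
For partitions of the integer $n$, with $x=e^{-\pi/\sqrt{6n}}$, and for all $B\subset[n]$,
\[
d_n(B)\asymp\sum_{i\in B}\min\Big(1,\frac{(i+\sqrt n)^2}{n^{3/2}}\Big)\,x^i .
\]
For partitions of the set $[n]$, with $xe^x=n$, and for all $B\subset[n]$,
\[
d_n(B)\asymp\frac{\sqrt x}{n}\,\one(1\in B)+\sum_{i\in B}\min\Big(1,\frac{i^2}{nx}\Big)\frac{x^i}{i!}.
\]
\end{theorem}

\begin{proof}
In both cases $M\asymp\delta\asymp L$, $\sigma^2\asymp nL$ and $\E Z_i\le v_i$. The claimed order is that of
\[
D(B)=\sigma^{-2}\sum_{i\in B}\min(i,\sigma)^2v_i ,
\]
with $x^{3/2}/\sigma^2$ added for set partitions when $1\in B$.

\emph{Upper bound.} We show that $\E\,\omega(Y)\lesssim D(B)$. As $\omega(y+y')\le2\omega(y)+2\omega(y')$, we may split $B$ into a bounded number of pieces. If $B\subset(\sigma,n]$, then $\E R\le\min(1,n\sum_Bv_i)$, and so
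\[
\E\,\omega(Y)\le\BP(R\ne0)+\omega(\E R)\lesssim\sum_{i\in B}v_i.
\]
If $B\subset[1,\sigma]$, then $\E\,\omega(Y)\lesssim(\sigma_B^2+L\,\E|Y|)/\sigma^2$. For integer partitions, $L\,\E R\le\sigma_B^2$, because $i/(1-x^i)\ge L$. The same bound holds for set partitions when $B\subset(x,n]$. If instead $B\subset[2,x]$, then $\sigma_B\ge L$, so $L\,\E|Y|\le\sigma_B^2$. Finally, if $B=\{1\}$, then $L\,\E|Y|\le x^{3/2}$.

\emph{Lower bound.} For set partitions and $B=\{1\}$, expanding $g$ in (\ref{gauss}) gives $d_n(B)\sim\delta\,\E|Y|/(2\sigma^2)\asymp x^{3/2}/\sigma^2$. From now on we exclude the size $1$ for set partitions. By monotonicity, we may assume that $B$ lies in $[1,L\log^2n]$ or in its complement.

Suppose that $d_n(B)/D(B)\to0$ along a subsequence. We may assume that $\sigma_B=o(\sigma)$. Otherwise $d_n(B)\to0$, and since $\max_ii^2v_i=o(\sigma^2)$, we can replace $B$ by a subset for which $\sigma_B/\sigma$ tends to zero sufficiently slowly. By (\ref{gauss}), it now suffices to show that $\E|g(Y)-\E g(Y)|\gtrsim D(B)$ along a further subsequence.

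First suppose that $\sigma_B=o(L)$. This is automatic if $\min B>L\log^2n$. Every admissible $i\le4\delta$ has $i^2v_i\gtrsim L^2$, so $\min B>4\delta$. Hence $\E R\le\sigma_B^2/(4\delta)=o(L)$ and $\BP(R=0)\to1$. For $i\in B$ we have $\BP(R=i)\gtrsim v_i$, and
\[
\frac{g(i-\E R)}{g(-\E R)}=\exp\Big(-\frac{i(i-2\delta-2\E R)}{2\sigma^2}\Big)\le e^{-i^2/(6\sigma^2)}.
\]
Also $g(-\E R)\to1$. With $Y'$ an independent copy of $Y$,
\[
2\,\E|g(Y)-\E g(Y)|\ge\E|g(Y)-g(Y')|\gtrsim\sum_{i\in B}v_i\min(1,i^2/\sigma^2)=D(B).
\]

In the remaining case, $\sigma_B\gtrsim L$ and $\max B\le L\log^2n$, so $D(B)=\sigma_B^2/\sigma^2$. By (\ref{cum}),
\[
\E Y^4\lesssim\sigma_B^4+\sigma_B^2L^2\log^4n=o(\sigma_B^2\sigma^2).
\]
With $N=Y/\sigma_B$, expansion of the exponential gives
\[
\E|g(Y)-\E g(Y)|=\frac{\sigma_B^2}{2\sigma^2}\Big(\E\Big|1+\frac{2\delta}{\sigma_B}N-N^2\Big|+o(1)\Big).
\]
Pass to a subsequence along which $\delta/\sigma_B\to\delta'$ and $N$ converges in distribution to some $N_\infty$. Poisson and geometric variables are infinitely divisible, so $N_\infty$ is too, and it has mean zero. Such a variable either has unbounded support or is identically zero. In neither case is it concentrated on the roots of $1+2\delta'y-y^2$. Fatou's lemma completes the proof.
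\end{proof}

\noindent{\bf Remark.} For partitions of an integer and any fixed $B$, Theorem \ref{t5} gives $d_n(B)\asymp n^{-1/2}$. So the rate $o(1/\sigma_n)=o(n^{-3/4})$, suggested for this case in Section 4.2 of AT, does not hold, although (\ref{U}) does.

\section{References}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

ARRATIA, R., BARBOUR, A.D. and TAVAR\'E, S. (2003) {\em Logarithmic Combinatorial Structures: A Probabilistic Approach}. European Mathematical Society, Z\"urich.

ARRATIA, R., STARK, D. and TAVAR\'E, S. (1995) Total variation asymptotics for Poisson process approximations of logarithmic combinatorial assemblies. {\em Ann. Probab.} 23, 1347--1388.

ARRATIA, R. and TAVAR\'E, S. (1992) The cycle structure of random permutations. {\em Ann. Probab.} 20, 1567--1591.

ARRATIA, R. and TAVAR\'E, S. (1994) Independent process approximations for random combinatorial structures. {\em Adv. Math.} 104, 90--154. arXiv:1308.3279.

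BARBOUR, A.D. and NIETLISPACH, B. (2011) Approximation by the Dickman distribution and quasi-logarithmic combinatorial structures. {\em Electron. J. Probab.} 16, paper 29.

DeSALVO, S. and MENZ, G. (2016) A robust quantitative local central limit theorem with applications to enumerative combinatorics and random combinatorial structures. arXiv:1610.07664.

DIACONIS, P. and FREEDMAN, D. (1988) Conditional limit theorems for exponential families and finite versions of de Finetti's theorem. {\em J. Theoret. Probab.} 1, 381--410.

MANSTAVI\v CIUS, E. (2009) Strong convergence on weakly logarithmic combinatorial assemblies. arXiv:0903.1051.

MANSTAVI\v CIUS, E. (2012) On total variation approximations for random assemblies. {\em DMTCS Proc.} AQ, 97--108.

PITTEL, B. (1997a) On a likely shape of the random Ferrers diagram. {\em Adv. Appl. Math.} 18, 432--488.

PITTEL, B. (1997b) Random set partitions: asymptotics of subset counts. {\em J. Combin. Theory A} 79, 326--359.

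STARK, D. (1997) Total variation asymptotics for independent process approximations of logarithmic multisets and selections. {\em Random Struct. Alg.} 11, 51--80.

\endgroup

\end{document}
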